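\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sieg}{\mathbb{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[]{The Wong--Rosay theorem fails for proper holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit pseudoconvex Lipschitz domain in $\C^n$, $n\ge 2$, is shown to carry a two-to-one proper self-map whose iterates converge to a strongly pseudoconvex boundary point. Such convergence forces the domain to be the ball exactly when the boundary dilation is one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

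This paper decides whether the Wong--Rosay characterization of the ball extends to proper holomorphic maps of unbounded degree. Let $F$ be a proper holomorphic self-map of a bounded domain $\Omega\subset\C^n$, $n\ge2$. Let $p$ be a point near which $b\Omega$ is smooth and strongly pseudoconvex, with defining function $\rho$. We say that $F$ \emph{escapes to} $p$ if some orbit of $F$ accumulates at $p$. Then $F$ extends smoothly to the boundary near $p$ and fixes $p$ (see Section~\ref{sec:prelim}). Its \emph{dilation} is the number $\alpha$ given by $d(\rho\circ F)_p=\alpha\,d\rho_p$. We prove the following.

\begin{theorem}\label{th:main}
Let $n\ge2$ and $0<\alpha<1$. There exist a bounded pseudoconvex domain $\Omega\subset\C^n$, not biholomorphic to the ball, a rational map $F$ holomorphic near $\overline\Omega$, a Cantor set $E\subset b\Omega$, and a point $p\in b\Omega\setminus E$ such that:
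\begin{itemize}
\item[(1)] $F$ is a proper self-map of $\Omega$ of degree two, $F^k\to p$ locally uniformly on $\overline\Omega\setminus E$, and the dilation at $p$ is $\alpha$;
\item[(2)] $b\Omega$ is real analytic outside $E$ and strongly pseudoconvex at $p$, and $E$ has Hausdorff dimension at most $\log 2/\log(1/\alpha)$;
\item[(3)] $\overline\Omega$ is homeomorphic to the closed ball, and $b\Omega$ has a tangent hyperplane at every point.
\end{itemize}
If $\alpha\le 1/400$, then in addition:
\begin{itemize}
\item[(4)] $b\Omega$ is Lipschitz, and the Kobayashi metric satisfies
\[
k_\Omega(x,X)\ge C^{-1}|X|\,\delta(x)^{-1/4},
\]
where $\delta(x)$ is the distance from $x$ to $b\Omega$.
\end{itemize}
\end{theorem}

Wong \cite{Wong77} and Rosay \cite{Rosay79} proved that a bounded domain is biholomorphic to the ball if an orbit of its automorphism group accumulates at a strongly pseudoconvex point. No regularity is required on the rest of the boundary. There are versions for sequences of proper maps that are unbranched (Lin and Wong \cite{LinWong90}) or have bounded degree (Ourimi \cite{Ourimi03}). The closest earlier work on unbounded degree is that of Opshtein \cite{Opshtein10}. Theorem~1 of that paper asserts, for an arbitrary bounded domain, that if $F$ escapes to $p$ then $\Omega$ is the ball and $F$ is an automorphism. Theorem~\ref{th:main} shows that this assertion is false, and with it the extension of the Wong--Rosay theorem to general sequences of proper maps. The gap lies in one global step, which we identify at the end of the paper. The local analysis in \cite{Opshtein10} is not affected by our example. We use it to obtain the following complement, which shows that the range of $\alpha$ in Theorem~\ref{th:main} is optimal.

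\begin{theorem}\label{th:positive}
Suppose that a proper holomorphic self-map $F$ of a bounded domain $\Omega\subset\C^n$, $n\ge2$, escapes to $p$ with dilation $\alpha$. Let $V$ be the critical set of $F$. Then exactly one of the following holds:
\begin{itemize}
\item[(a)] $\Omega$ is biholomorphic to the ball and $F$ is an automorphism;
\item[(b)] $0<\alpha<1$, and $\bigcup_{k\ge0}F^{-k}(V)$ is a closed complex hypersurface of $\Omega$ with infinitely many irreducible components.
\end{itemize}
\end{theorem}

These results bear on the question of when a proper self-map must be an automorphism. This is so for the ball \cite{Alexander77} and for bounded pseudoconvex domains with real analytic boundary \cite{BedfordBell82}; see \cite{PSS17} for a survey. By Theorem~\ref{th:main}, the latter result fails if analyticity is lost on a set of arbitrarily small Hausdorff dimension, even when the boundary is a Lipschitz sphere. Non-injective proper self-maps of domains with generically spherical boundary were known to arise from Latt\`es maps \cite{BertelootLoeb98, Dupont03}, but in those examples the iterates converge to an interior point. We do not settle the self-map problem for smoothly bounded domains (see \cite{Opshtein06}), because our boundary is not $C^2$.

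The example is a Hartogs domain over the disc, and $F$ covers a Blaschke product with an attracting fixed point on the circle. The fiber radius is an infinite product along orbits, obtained by renormalizing at that fixed point as in the classical linearization of Koenigs. The proof of Theorem~\ref{th:main} does not depend on \cite{Opshtein10}.

Section~\ref{sec:prelim} records what we need from \cite{Opshtein10}. Section~\ref{sec:blaschke} contains the estimates in one variable, and Section~\ref{sec:domain} the construction of the domain. Both theorems are proved in Section~\ref{sec:proofs}.

We write $\D$ for the unit disc, $\B$ for the unit ball of $\C^n$, and $F^k$ for the $k$-th iterate of $F$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of the points and analytic discs under consideration.

\section{Preliminaries}\label{sec:prelim}

An automorphism $g$ of $\B$ without interior fixed points has an attracting fixed point $S\in b\B$, and $g^k\to S$ locally uniformly on $\B$. Either $g$ is \emph{hyperbolic}, with dilation in $(0,1)$ at $S$, or it is \emph{parabolic}, with dilation one. In the parabolic case $g^{-k}\to S$ locally uniformly as well.

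The next statement collects Corollary~1.2, Lemmas~2.1 and~2.2, and Corollary~2.3 of \cite{Opshtein10}, in the numbering of the arXiv version. All of them precede the step that fails.

\begin{proposition}[Opshtein]\label{prop:opshtein}
Suppose that $F$ escapes to $p$. Then $F$ extends smoothly to $b\Omega$ near $p$, $F(p)=p$, and $F^k\to p$ locally uniformly on $\Omega$. There exist a holomorphic map $\Phi\colon\Omega\to\B$ and a hyperbolic or parabolic automorphism $g$ of $\B$, with attracting point $S$, such that
\begin{equation}\label{eq:semiconj}
\Phi\circ F=g\circ\Phi .
\end{equation}
For suitable neighborhoods $U$ of $p$ and $U'$ of $S$, the map $\Phi$ restricts to a biholomorphism $\Omega\cap U\to\B\cap U'$ that extends to a diffeomorphism up to the boundary and sends $p$ to $S$.
\end{proposition}

In particular, $F$ and $g$ have the same dilation. We will also use an elementary fact.

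\begin{lemma}\label{lem:section}
Let $\Omega\subset\C^n$ be a domain. If $\Phi\colon\Omega\to\B$ and $s\colon\B\to\Omega$ are holomorphic and $\Phi\circ s=\mathrm{id}$, then $\Phi$ is biholomorphic.
\end{lemma}

\begin{proof}
The differential of $s$ is invertible, so $s(\B)$ is open. We have $s\circ\Phi=\mathrm{id}$ on $s(\B)$, and hence on $\Omega$ by the identity theorem.
\end{proof}

\section{Iteration of a quadratic Blaschke product}\label{sec:blaschke}

Fix $\lambda=1/\alpha>1$ and put $c=(2\lambda-1)/(2\lambda+1)$. Define
\[
B(w)=\frac{w^2+c}{1+cw^2},\qquad m(w)=\frac{\sqrt{2(1-c^2)}}{1+cw^2},\qquad q(w)=\frac{1+|w|^2}{2}.
\]
Then $B$ is a Blaschke product of degree two, and $m$ is holomorphic and zero-free near $\overline\D$. Moreover $B(1)=1$ and $m(1)^2=1/\lambda$. Since
\[
1-|B(w)|^2=\frac{(1-c^2)(1-|w|^4)}{|1+cw^2|^2},
\]
we have, for $w\in\D$,
\begin{equation}\label{eq:basic}
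1-|B(w)|^2=|m(w)|^2\,(1-|w|^2)\,q(w)
\end{equation}
and
\begin{equation}\label{eq:kappa}
\kappa(w):=\frac{(1-|w|^2)|B'(w)|}{1-|B(w)|^2}=\frac{2|w|}{1+|w|^2}\ge |w|.
\end{equation}
In the coordinate $\zeta=(1+w)/(1-w)$, the disc becomes the right half-plane and $B$ becomes
\[
R(\zeta)=\lambda\left(\zeta+\zeta^{-1}\right).
\]
We write $w_j=B^j(w)$ and $\zeta_j=R^j(\zeta)$. For $w\in\D$,
\begin{equation}\label{eq:growth}
\re\zeta_{j+1}=\lambda\,(1+|\zeta_j|^{-2})\re\zeta_j\ge\lambda\re\zeta_j>0.
\end{equation}

\begin{lemma}\label{lem:sum}
For every $w\in\D$,
\[
\sum_{j\ge0}(1-|w_j|^2)\le A:=1+\frac{8\sqrt\lambda}{\lambda-1}.
\]
If $\lambda\ge400$, then $A<3/2$.
\end{lemma}

\begin{proof}
Put $x_j=\re\zeta_j$. Then
\[
1-|w_j|^2=\frac{4x_j}{|1+\zeta_j|^2}\le\frac{4x_j}{(1+x_j)^2}\le\min\{1,\,4x_j,\,4/x_j\}.
\]
By \eqref{eq:growth}, at most one $x_j$ lies in $[\lambda^{-1/2},\lambda^{1/2})$, and its term is at most $1$. The terms with $x_j<\lambda^{-1/2}$ add up to at most $4\lambda^{-1/2}/(1-\lambda^{-1})$. So do the terms with $x_j\ge\lambda^{1/2}$.
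\end{proof}

\begin{lemma}\label{lem:cantor}
There is a Cantor set $J\subset b\D\setminus\{1\}$, of Hausdorff dimension at most $\log2/\log\lambda$, with the following property. Each point of $\overline\D\setminus J$ has a neighborhood in $\C$ on which all the iterates $B^j$ are holomorphic and converge to $1$ uniformly, at a geometric rate.
\end{lemma}

\begin{proof}
Let $y_0=\sqrt{\lambda/(\lambda-1)}>1$. Let $G$ be the disc $\{|1+w|>y_0|1-w|\}$, which contains $1$ and corresponds to $|\zeta|>y_0$. If $|\zeta|\ge y>y_0$, then
\[
|R(\zeta)|\ge\lambda(1-y^{-2})|\zeta|,\qquad\text{and}\qquad \lambda(1-y^{-2})>1.
\]
Hence $B(G)\subset G$, and $B^j\to1$ geometrically on compact subsets of $G$. Let $J$ be the set of points of $\overline\D$ whose orbit never enters $G$. The stated convergence then holds near every other point of $\overline\D$.

By \eqref{eq:growth}, $J\subset b\D$. On the imaginary axis we have $R(iy)=ih(y)$, where $h(y)=\lambda(y-1/y)$. Thus $J$ corresponds to the set of $y$ whose $h$-orbit stays in $I=[-y_0,y_0]$. The set $h^{-1}(I)$ consists of the two disjoint intervals $\pm[1/y_0,\,y_0]\subset I$. Each is mapped bijectively onto $I$, with $h'\ge\lambda$. So the set of such $y$ is a Cantor set, and for each $k$ it is covered by $2^k$ intervals of length at most $2y_0\lambda^{-k}$.
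\end{proof}

\section{Construction of an invariant domain}\label{sec:domain}

For $w\in\D$ let
\begin{equation}\label{eq:radius}
Q(w)=\prod_{j\ge0}\frac{1+|w_j|^2}{2},\qquad r(w)=(1-|w|^2)\,Q(w).
\end{equation}
The product converges locally uniformly by Lemma~\ref{lem:cantor}. Since $1-t/2\ge2^{-t}$ for $0\le t\le1$, Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:Qbound}
2^{-A}\le Q\le1\quad\text{on }\D.
\end{equation}
In particular, $r$ extends continuously to $\overline\D$ with $r=0$ on $b\D$. Define
\begin{gather*}
\Omega=\{(z,w)\in\C^{n-1}\times\D;\ \rho(z,w):=|z|^2-r(w)<0\},\\
F(z,w)=\bigl(m(w)z,\,B(w)\bigr),\qquad p=(0,1),\qquad E=\{0\}\times J.
\end{gather*}
The boundary of $\Omega$ is the zero set of $\rho$ in $\C^{n-1}\times\overline\D$.

\begin{proposition}\label{prop:proper}
The domain $\Omega$ is pseudoconvex, $F$ is a proper self-map of $\Omega$ of degree two, and
\begin{equation}\label{eq:invariance}
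\rho\circ F=|m|^2\rho\quad\text{on }\C^{n-1}\times\overline\D.
\end{equation}
\end{proposition}

\begin{proof}
We have $Q=q\cdot(Q\circ B)$. Together with \eqref{eq:basic}, this gives $r\circ B=|m|^2r$, and \eqref{eq:invariance} follows. So $F$ maps $\Omega$ into $\Omega$ and $b\Omega$ into $b\Omega$. As $F$ is continuous on $\overline\Omega$, it is proper. The preimages of $(z',w')\in\Omega$ are the points $(z'/m(w),w)$ with $B(w)=w'$. There are two of them unless $w'=c$.

Iterating \eqref{eq:basic}, we find that
\begin{equation}\label{eq:limit}
r(w)=\lim_{k\to\infty}\frac{1-|w_k|^2}{\prod_{j<k}|m(w_j)|^2}
\end{equation}
locally uniformly on $\D$. The function $-\log(1-|w_k|^2)$ is subharmonic in $w$, and each $\log|m(w_j)|$ is harmonic. Therefore $-\log r$ is subharmonic, and the Hartogs domain $\Omega$ is pseudoconvex.
\end{proof}

\begin{proposition}\label{prop:boundary}
The set $b\Omega\setminus E$ is a real analytic hypersurface with defining function $\rho$, and it is strongly pseudoconvex at $p$. If $\lambda\ge400$, then $r$ is Lipschitz on $\overline\D$ and $\Omega$ has Lipschitz boundary.
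\end{proposition}

\begin{proof}
Let $a\in\overline\D\setminus J$, and let $N$ be a disc about $a$ as in Lemma~\ref{lem:cantor}. The product
\[
\prod_{j\ge0}\frac{1+B^j(w)\overline{B^j(w')}}{2}
\]
converges uniformly on $N\times N$. It is holomorphic in $w$ and antiholomorphic in $w'$. Hence \eqref{eq:radius} defines $Q$ as a positive real analytic function on all of $N$. With this extension, $\rho$ is real analytic on $\C^{n-1}\times N$ and is negative exactly on $\Omega$.

At a boundary point with $z\ne0$ we have $\partial_z\rho\ne0$. At a boundary point with $z=0$ we have $|w|=1$ and $d\rho=Q\,d|w|^2\ne0$. In the latter case the complex tangent space is $\C^{n-1}\times\{0\}$, on which the Levi form is $|dz|^2$. This proves the first assertion.

Now let $\lambda\ge400$. We have $|\nabla\log q|\le1$ on $\D$. The Schwarz--Pick lemma and Lemma~\ref{lem:sum} therefore give
\begin{equation}\label{eq:gradient}
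|\nabla\log Q(w)|\le\sum_{j\ge0}|(B^j)'(w)|\le\sum_{j\ge0}\frac{1-|w_j|^2}{1-|w|^2}\le\frac{3}{2(1-|w|^2)}.
\end{equation}
Also $1/4\le Q\le1$ by \eqref{eq:Qbound}. It follows that $|\nabla r|\le7/2$ on $\D$, and that
\[
\frac{\partial r}{\partial|w|}\le Q\Bigl(-2|w|+\frac32\Bigr)\le-\frac1{16}\qquad\text{for }\ \frac78\le|w|<1.
\]
Let $\tilde r$ be equal to $r$ on $\overline\D$ and to $1-|w|^2$ outside $\overline\D$. Then $|z|^2-\tilde r(w)$ is locally Lipschitz on $\C^n$ and is negative exactly on $\Omega$. Fix $e\in J$. By the two bounds above, near $(0,e)$ this function increases at a rate of at least $1/32$ along every line parallel to the real vector $(0,e)$. Its zero set there is thus a Lipschitz graph over the real hyperplane orthogonal to that vector, with $\Omega$ on one side.
\end{proof}

We next compute the map that intertwines $F$ with an automorphism of the ball. It is convenient to realize the ball as
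\[
\Sieg=\{(u,v)\in\C^{n-1}\times\C;\ \re v>|u|^2\}.
\]
By \eqref{eq:growth} and Lemma~\ref{lem:cantor}, the products
\[
\psi(w)=\lim_{k\to\infty}\lambda^{-k}\zeta_k=\zeta\prod_{j\ge0}(1+\zeta_j^{-2}),\qquad M(w)=\prod_{j\ge0}\sqrt\lambda\,m(w_j)
\]
converge locally uniformly on $\D$. We have $\re\psi\ge\re\zeta>0$, and $M$ has no zeros. Moreover $\psi\circ B=\lambda\psi$ and $M\circ B=M/(\sqrt\lambda\,m)$. Inserting $1-|w_k|^2=4\re\zeta_k/|1+\zeta_k|^2$ into \eqref{eq:limit}, we obtain
\begin{equation}\label{eq:rpsi}
r=\frac{4\re\psi}{|M\psi|^2}.
\end{equation}
Hence
\begin{equation}\label{eq:Phi}
\Phi(z,w)=\Bigl(\tfrac12M(w)\psi(w)\,z,\ \psi(w)\Bigr)
\end{equation}
maps $\Omega$ into $\Sieg$. It satisfies $\Phi\circ F=g\circ\Phi$ with $g(u,v)=(\sqrt\lambda\,u,\lambda v)$. Finally, \eqref{eq:kappa} and the chain rule give
\begin{equation}\label{eq:psiprime}
\frac{|\psi'(w)|}{2\re\psi(w)}=\lim_{k\to\infty}\frac{|(B^k)'(w)|}{1-|w_k|^2}=\frac1{1-|w|^2}\prod_{j\ge0}\kappa(w_j).
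\end{equation}

\begin{proposition}\label{prop:kobayashi}
If $\lambda\ge400$, then $k_\Omega(x,X)\gtrsim|X|\,\delta(x)^{-1/4}$.
\end{proposition}

\begin{proof}
Let $f(\tau)=(z(\tau),w(\tau))$ be a holomorphic map from $\D$ to $\Omega$. Put
\[
t=1-|w(0)|^2,\qquad s(\tau)=1-\frac{|z(\tau)|^2}{r(w(\tau))},\qquad s_0=s(0).
\]
Since $\rho$ is Lipschitz on $\overline\Omega$ and $Q\ge1/4$, we have $ts_0\le4|\rho(f(0))|\lesssim\delta(f(0))$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
|f'(0)|\lesssim t^{1/2}s_0^{1/4}.
\end{equation}

Write $\Phi\circ f=(u,v)$ and $\ell=\re v-|u|^2$. By \eqref{eq:rpsi}, $\ell=s\re v$. The Schwarz lemma for $\Sieg$ reads
\[
\frac{|u'|^2}{\ell}+\frac{|\frac12v'-\langle u',u\rangle|^2}{\ell^2}\le\frac1{(1-|\tau|^2)^2}.
\]
On $|\tau|\le1/4$ this shows that $\log\ell$ has bounded gradient. So does $\log\re v$, since $\re v$ is positive and harmonic. Thus $s\lesssim s_0$ there. Using $|u|^2\le\re v$, we get
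\begin{equation}\label{eq:uv}
|u'|\lesssim(s_0\re v)^{1/2},\qquad |v'|\lesssim s_0^{1/2}\re v\qquad(|\tau|\le1/4).
\end{equation}

We claim that $|w'(0)|\lesssim t\,s_0^{1/4}$. By Lemma~\ref{lem:sum}, a $B$-orbit in $\D$ has at most one term of modulus less than $1/2$. For $1/2\le|a|<1$ we have $\kappa(a)\ge|a|\ge e^{-(1-|a|^2)}$. So the product of $\kappa$ over the other terms of the orbit is at least $e^{-3/2}$.

If $|B^j(w(0))|\ge1/4$ for all $j$, the product in \eqref{eq:psiprime} at $w(0)$ is bounded below. Since $v=\psi\circ w$, \eqref{eq:uv} then gives $|w'(0)|\lesssim t\,s_0^{1/2}$.

Otherwise $\varphi=B^j\circ w$ satisfies $|\varphi(0)|<1/4$ for some $j$. Then $|\varphi|<1/2$ on $|\tau|\le1/4$. As $v=\lambda^{-j}\psi\circ\varphi$, formulas \eqref{eq:psiprime} and \eqref{eq:uv} give $|\varphi\varphi'|\lesssim s_0^{1/2}$ on this disc. If $|\varphi(0)|\ge s_0^{1/4}$, it follows at once that $|\varphi'(0)|\lesssim s_0^{1/4}$. If not, integration gives $|\varphi|^2\lesssim s_0^{1/2}$ on the disc, and Cauchy's estimate yields the same bound. Since
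\[
\frac{|\varphi'(0)|}{1-|\varphi(0)|^2}=\frac{|w'(0)|}{t}\prod_{i<j}\kappa\bigl(B^i(w(0))\bigr)\ge e^{-3/2}\,\frac{|w'(0)|}{t},
\]
the claim follows.

It remains to estimate $z=2u/\bigl((M\psi)\circ w\bigr)$. By \eqref{eq:rpsi}, \eqref{eq:gradient}, and \eqref{eq:psiprime}, the logarithmic derivative of $M\psi$ at $w(0)$ is $O(1/t)$. Also $|z(0)|^2\le r(w(0))\le t$. Hence \eqref{eq:rpsi} and \eqref{eq:uv} give
\[
|z'(0)|\lesssim(ts_0)^{1/2}+t^{-1/2}|w'(0)|\lesssim t^{1/2}s_0^{1/4}.
\]
This proves \eqref{eq:goal}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\Omega$, $F$, $p$, and $E$ from Section~\ref{sec:domain}. By \eqref{eq:Qbound},
\begin{equation}\label{eq:sandwich}
\{2^A|z|^2+|w|^2<1\}\subset\Omega\subset\B.
\end{equation}
Proposition~\ref{prop:proper} shows that $\Omega$ is pseudoconvex and that $F$ is a proper self-map of degree two. Every proper self-map of $\B$ is an automorphism when $n\ge2$ \cite{Alexander77}. So $\Omega$ is not biholomorphic to $\B$.

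The points of $\overline\Omega$ that lie over $J$ are exactly those of $E$. A compact subset of $\overline\Omega\setminus E$ therefore projects to a compact subset of $\overline\D\setminus J$, on which $B^k\to1$ uniformly. Since $F^k(\overline\Omega)\subset\overline\B$, the $z$-component of $F^k$ then tends to zero uniformly. Thus $F^k\to p$ locally uniformly on $\overline\Omega\setminus E$. By \eqref{eq:invariance}, the dilation at $p$ is $|m(1)|^2=\alpha$. This proves (1).

Assertion (2) follows from Lemma~\ref{lem:cantor} and Proposition~\ref{prop:boundary}.

For (3), consider the map $(z,w)\mapsto(Q(w)^{-1/2}z,w)$, extended by the identity to $\{0\}\times b\D$. By \eqref{eq:Qbound} it is a homeomorphism of $\overline\Omega$ onto $\overline\B$. The ellipsoid and the ball in \eqref{eq:sandwich} are tangent to each other at every point of $E$, so $b\Omega$ has a tangent hyperplane there. At all other points it is real analytic.

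Assertion (4) is contained in Propositions~\ref{prop:boundary} and~\ref{prop:kobayashi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:positive}]
We use the notation of Proposition~\ref{prop:opshtein}. Let $\sigma\colon\B\cap U'\to\Omega\cap U$ be the local inverse of $\Phi$. If $\Phi$ has a holomorphic right inverse on $\B$, then it is biholomorphic by Lemma~\ref{lem:section}. In that case $F=\Phi^{-1}\circ g\circ\Phi$, so (a) holds.

Suppose first that $\alpha=1$, so that $g$ is parabolic. Since $F$ is continuous at $p$, \eqref{eq:semiconj} gives a neighborhood $U''\subset U'$ of $S$ such that $F\circ\sigma=\sigma\circ g$ on $\B\cap U''$. Let $K\subset\B$ be compact. For large $k$ we have $g^{-k}(K)\subset U''$, so
\[
s_k=F^k\circ\sigma\circ g^{-k}
\]
is defined on $K$, and $s_{k+1}=s_k$ there. These maps define a holomorphic map $s\colon\B\to\Omega$. By \eqref{eq:semiconj}, $\Phi\circ s=\mathrm{id}$. Hence (a) holds.

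Suppose next that $V=\emptyset$, so that each $F^k$ is a covering map. Fix $y\in\Omega$, and let $|\Phi(y)|<t<1$. Choose $k$ so large that $g^k(t\B)\subset U'$ and $F^k(y)\in U$. Then $\sigma(g^k(\Phi(y)))=F^k(y)$. We can therefore lift $\sigma\circ g^k$ through $F^k$ to a holomorphic map $s_t\colon t\B\to\Omega$ with $s_t(\Phi(y))=y$. It satisfies
\[
\Phi\circ s_t=g^{-k}\circ\Phi\circ F^k\circ s_t=\mathrm{id}.
\]
Near $\Phi(y)$, every $s_t$ is the local inverse of $\Phi$ at $y$. So the maps $s_t$ agree on their common domains and give a right inverse on $\B$. Again (a) holds.

In the remaining case, $0<\alpha<1$ and $V\ne\emptyset$. Taking Jacobians in $\Phi\circ F^k=g^k\circ\Phi$ gives the equality of divisors
\[
\dv(\det\Phi')=(F^k)^*\dv(\det\Phi')+\sum_{j<k}(F^j)^*\dv(\det F').
\]
Every orbit eventually lies in $U$, where $\det\Phi'\ne0$. Hence $\bigcup_jF^{-j}(V)$ is the zero set of $\det\Phi'$, which is a closed hypersurface. Since $F$ is surjective, each of the $k$ divisors in the sum is effective and nonzero. The multiplicities of the components of $\dv(\det\Phi')$ thus add up to at least $k$, for every $k$. So there are infinitely many components, and (b) holds.

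The two alternatives exclude each other, because $V=\emptyset$ in case (a).
\end{proof}

\begin{remark}
The step of \cite{Opshtein10} that fails is Lemma~2.4, which asserts that $\Phi$ is proper. Its proof treats a point whose image under $\Phi$ is close to $S$ as a value of the local inverse $\sigma$. This is not justified when $\Phi$ has other sheets over $U'$. In our example $F(0,-1)=p$, so $\Phi$ also tends to $S$ at the boundary point $(0,-1)$. In fact, by \eqref{eq:semiconj}, $\Phi$ is constant on $F^{-k}(F^k(y))$. For generic $y$ this set has $2^k$ points, so $\Phi$ has infinite degree.
\end{remark}

\begin{remark}
The boundary in Theorem~\ref{th:main} is not $C^2$. By \eqref{eq:rpsi},
\[
\Delta(-\log r)=|\psi'|^2/(\re\psi)^2.
\]
So the boundary points over $w\in\D$ are weakly pseudoconvex exactly when $\psi'(w)=0$. By \eqref{eq:psiprime}, this happens on the set $\bigcup_jB^{-j}(0)$, which is infinite and discrete in $\D$. Weakly pseudoconvex points therefore accumulate at some $(0,e)$ with $|e|=1$. If $b\Omega$ were $C^2$ near $(0,e)$, the inclusion $\Omega\subset\B$ would make it strongly pseudoconvex there, a contradiction. Our results thus leave undecided whether alternative (b) can occur on a smoothly bounded domain.
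\end{remark}

\end{document}
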